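\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\Ps}{\mathsf{P}_{\mathrm{s}}}
\newcommand{\Zf}{Z_{\mathrm{far}}}
\newcommand{\Zn}{Z_{\mathrm{near}}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\allowdisplaybreaks

\begin{document}
\title{On the Location and Width of the All-Or-Nothing Transition in Bernoulli Group Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In non-adaptive group testing, $k$ defective items are to be found among $p$ items using pooled tests that are fixed in advance. Under the standard Bernoulli design with $k=o(p)$, it is known that almost all defectives can be found from $(1+\epsilon)\log_2\binom pk$ tests, while no constant fraction can be found from $(1-\epsilon)\log_2\binom pk$ tests. In this paper, we locate this all-or-nothing transition to second order throughout the sublinear regime. It occurs at $\log_2\binom pk+(1+o(1))\Delta+O(1)$ tests, where $\Delta$ is an explicit quantity of order $k(k/p)^{\gamma}/\sqrt{\log(p/k)}$ and $\gamma=1-\frac{1+\log\log2}{\log 2}\approx0.086$. For $k=\Theta(p^\theta)$, the behavior therefore changes at $\theta^*=\frac{\gamma}{1+\gamma}\approx0.079$. When $\theta\le\theta^*$, the transition takes place within a bounded number of tests of the counting bound $\log_2\binom pk$, and we find the limiting success probability exactly. When $\theta>\theta^*$, weak recovery remains impossible for polynomially many tests \emph{beyond} the counting bound, and for $\theta^*<\theta<0.19$ we show that the critical window is Gaussian. We also prove a first-order all-or-nothing law for every test density and under memoryless noise, answering questions of Truong, Aldridge, and Scarlett and of Niles-Weed and Zadik.
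\end{abstract}

\section{Introduction}

Group testing is the problem of locating a few defective items in a large population, using tests that report only whether a chosen pool contains a defective. See \cite{Ald19} for a survey. With $k$ defectives among $p$ items, each test supplies at most one of the $\log_2\binom pk$ bits that describe the answer, and this \emph{counting bound} is the usual benchmark for a test design.

Truong, Aldridge, and Scarlett \cite{Tru20} showed that when $k$ is very small, the Bernoulli design fails completely slightly below this benchmark: no decoder can find even a small constant fraction of the defectives. Niles-Weed and Zadik \cite{Nil21} extended this to all $k=o(p)$. Both results locate the transition up to a factor of $1\pm\epsilon$. They leave open how wide the transition is, and on which side of the counting bound it lies.

In this paper, we address these questions by finding the second-order term of the threshold, including its constant. Except in very sparse regimes, the phase of complete failure extends past the counting bound, into a range where the tests outnumber the bits to be learned.

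\subsection{Problem Setup}

The defective set $S$ is a uniformly random $k$-subset of $\{1,\dots,p\}$, and $k$ is known. All limits are taken as $p\to\infty$ with $k\to\infty$ and $k=o(p)$. Logarithms without a subscript are natural, and we write
\begin{equation}
N=\binom pk,\qquad \tau=\frac kp,\qquad L=\log\frac pk .
\end{equation}
The $n$ tests are the rows of a matrix $\bX\in\{0,1\}^{n\times p}$, and the outcome vector $\bY$ has entries $Y_i=\bigvee_{j\in S}X_{ij}$. In the \emph{Bernoulli design}, the entries of $\bX$ are independent and equal one with probability $\rho=\nu/k$, where
\begin{equation}
(1-\rho)^k=q. \label{eq:q}
\end{equation}
Thus $q$ is the probability of a negative test. Outside Section \ref{sec:general} and its proof, we take the standard value $q=\frac12$, as in \cite{Tru20}.

A decoder maps $(\bX,\bY)$ to a set $\hat S$. For fixed $\alpha\in(0,1)$, the optimal success probability is
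\begin{equation}
\Ps(n,\alpha)=\max_{\hat S}\ \bbP\Big[\max\big\{|\hat S\setminus S|,|S\setminus\hat S|\big\}\le\alpha k\Big]. \label{eq:Ps}
\end{equation}
This is non-decreasing in $n$, since a decoder may ignore tests. \emph{Weak recovery is impossible} (``nothing'') if $\Ps\to0$ for every $\alpha\in(0,1)$, and \emph{approximate recovery is possible} (``all'') if $\Ps\to1$ for every such $\alpha$.

\subsection{Related Work}

For $q=\frac12$, Scarlett and Cevher \cite{Sca16,Sca17} proved that $\Ps\to1$ when $n\ge(1+\epsilon)\log_2N$. The main theorem of \cite{Tru20}, which follows an approach developed for sparse regression \cite{Ree19}, states that $\Ps\to0$ when $n\le(1-\epsilon)\log_2N$ and $k=o(p^{\epsilon/(1+\epsilon)})$.

The strongest previous result that we know of is that of Niles-Weed and Zadik \cite{Nil21}. For all $k=o(p)$ and $q\le\frac12$, they prove an all-or-nothing transition in the mean squared error at $(1\pm\epsilon)\log N/h(q)$ tests, where $h$ is the binary entropy. They leave the case $q>\frac12$ open. General test densities and noisy tests are also posed as open directions in \cite{Tru20}.

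Coja-Oghlan \emph{et al.}\ \cite{Coj22} proved the first-order all-or-nothing law for the constant-column design. They also found the detection threshold of the Bernoulli design, using a test that counts the items appearing in many positive tests and no negative ones. These same items produce our second-order term, and our exponent $\theta^*$ is the one at which their detection threshold separates from the recovery threshold. For fixed $k$, achievability bounds with an explicit additive constant appear in \cite{Noo21}. Sharp thresholds for exact recovery under noise are given in \cite{Che24,Coj24}.

Our proofs borrow several tools. The fractional moment bound is Gallager's, and was applied to group testing in \cite{Ati12}. Bounding the number of solutions from below by a change of measure is the ``planting trick'' \cite{Ach08}, which was used for all-or-nothing results in \cite{Coj22,Mos23}. Our main statistic is modeled on the likelihood ratio of a sparse mixture (e.g., \cite{Don04}), and our Poisson limit uses the identity behind the Chen--Stein method \cite{Che75}. The main new step is to show that this one statistic controls the number of spurious solutions from both sides.

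\subsection{Overview of the Paper}

Our results are as follows:
\begin{itemize}
\item {\bf (Location)} Theorem \ref{thm:main} gives the threshold to second order for all $k=o(p)$. This strengthens the negative results of \cite{Tru20,Nil21} and the positive result of \cite{Sca16,Sca17} for the standard design.
\item {\bf (Critical window)} Theorem \ref{thm:window} gives the limiting success probability inside the window for $k=\Theta(p^\theta)$ with $\theta<0.19$.
\item {\bf (General densities and noise)} Theorem \ref{thm:general} gives the first-order law for every $q\in(0,1)$ and every informative noise channel with finitely many outputs.
\end{itemize}
The first two appear in Section \ref{sec:main} and the third in Section \ref{sec:general}. Complete proofs are in the appendices.

\section{The All-or-Nothing Threshold to Second Order}\label{sec:main}

\subsection{Location of the Threshold}

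Let $\xi\sim\mathrm{Poisson}(L+1)$, which approximates the number of tests containing a given item. Define
\begin{equation}
\psi(a)=\Big(1+\frac1a\Big)\log(1+a)-1,\qquad
\Delta=\frac{k}{\log2}\,\bbE\big[\psi(\tau2^{\xi})\big]. \label{eq:Delta}
\end{equation}
Lemma \ref{lem:avg} in Appendix \ref{app:prelim} shows that
\begin{equation}
\Delta=\Big(C\big(\log_2\tfrac pk\big)+o(1)\Big)\frac{k\,(k/p)^{\gamma}}{\sqrt{\log(p/k)}},\qquad
\gamma=1-\frac{1+\log\log2}{\log2}=0.08607\ldots, \label{eq:size}
\end{equation}
where
\begin{equation}
C(z)=\frac{e^{1/\log2-1}}{\sqrt{2\pi\log2}}\sum_{t\in\mathbb Z-z}(\log2)^t\,\psi(2^t).
\end{equation}
The function $C$ is positive, continuous and periodic. Numerically, it is almost constant, with value about $4.20$. The exponent $\gamma$ is also the one in the multiplication table problem \cite{For08}.

\begin{theorem}\label{thm:main}
{\em (Second-Order All-or-Nothing Threshold)}
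Consider noiseless Bernoulli testing with $q=\frac12$, $k\to\infty$ and $k=o(p)$, and let
\begin{equation}
n^*=\log_2\binom pk+\Delta,\qquad w=1+\sqrt\Delta+\Delta\Big(\frac kp\Big)^{1/13}.
\end{equation}
Then, for every fixed $\alpha\in(0,1)$,
\begin{equation}
\Ps(n,\alpha)\to
\begin{cases}
0&\text{if }(n-n^*)/w\to-\infty,\\
1&\text{if }(n-n^*)/w\to+\infty.
\end{cases}
\end{equation}
\end{theorem}
\begin{proof}
We first show that near $n^*$, every $k$-set consistent with the outcomes is either almost equal to $S$ or almost disjoint from it, and that few are of the first kind. We then construct a statistic $T\approx\Delta\log2$ from the column weights of $\bX$. Up to lower-order factors, $N2^{-n}e^T$ bounds the total number of consistent sets from below, and the number of almost disjoint ones from above. Recovery fails when this quantity is large and succeeds when it is small. See Appendix \ref{app:main} for the full argument.
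\end{proof}

Since $w=O(1)$ when $\Delta=O(1)$, and $w=o(\Delta)$ when $\Delta\to\infty$, we obtain the following.

\begin{corollary}\label{cor}
{\em (Comparison with the Counting Bound)}
In the setting of Theorem \ref{thm:main}:
\begin{itemize}
\item[(a)] If $\Delta=O(1)$, then $\Ps\to0$ for $n\le\log_2N-\omega(1)$, and $\Ps\to1$ for $n\ge\log_2N+\omega(1)$.
\item[(b)] If $\Delta\to\infty$ and $\epsilon>0$ is fixed, then $\Ps\to0$ for $n\le\log_2N+(1-\epsilon)\Delta$, and $\Ps\to1$ for $n\ge\log_2N+(1+\epsilon)\Delta$.
\end{itemize}
\end{corollary}

For $k=\Theta(p^\theta)$ with $\theta\in(0,1)$, \eqref{eq:size} gives $\Delta=\Theta\big(p^{\theta-\gamma(1-\theta)}/\sqrt{\log p}\big)$. Hence $\Delta\to0$ for $\theta\le\theta^*:=\frac\gamma{1+\gamma}=0.0792\ldots$, and $\Delta$ grows polynomially for $\theta>\theta^*$.

\subsection{The Critical Window}

The next theorem shows that the scale $w$ is the true width of the transition in the regimes that it covers. Let $\Phi$ be the standard Gaussian distribution function, and define
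\begin{equation}
V=\frac{k}{(\log2)^2}\,\bbE\Big[\Big(1+\frac1{\tau2^\xi}\Big)\log^2(1+\tau2^\xi)\Big].
\end{equation}
By Lemma \ref{lem:avg}, $V=\Theta(\Delta)$.

\begin{theorem}\label{thm:window}
{\em (Limiting Success Probability)}
In the setting of Theorem \ref{thm:main}, the following hold for any sequence $n$.
\begin{itemize}
\item[(a)] Suppose that $\Delta\to0$. With $\lambda=N2^{-n}$, $\Pi\sim\mathrm{Poisson}(\lambda)$ and $r=\big\lfloor k/\lceil(1-\alpha)k\rceil\big\rfloor$, we have
\begin{equation}
\Ps(n,\alpha)=\bbE\Big[\min\Big\{1,\frac r{1+\Pi}\Big\}\Big]+o(1). \label{eq:poisson}
\end{equation}
This also holds for exact recovery ($\alpha=0$). For $\alpha<\frac12$, it reads $\Ps=\frac{1-e^{-\lambda}}\lambda+o(1)$.
\item[(b)] Suppose that $\Delta\to\infty$ and $k\le p^{0.19}$. Then
\begin{equation}
\Ps(n,\alpha)=\Phi\Big(\frac{n-n^*}{\sqrt V}\Big)+o(1).
\end{equation}
\end{itemize}
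\end{theorem}
\begin{proof}
In case (a), the consistent sets are pairwise disjoint with high probability, and a size-biasing identity forces the number of incorrect ones to be asymptotically Poisson. Case (b) follows from a central limit theorem for $T$. See Appendix \ref{app:main}.
\end{proof}

\subsection{Discussion: The Source of the Extra Tests}

The following intuition is not used in the proofs. An item lying in $d$ positive tests and no negative tests has odds of roughly $\tau2^d$ of being defective. A typical defective has $d\approx L$, so its odds vanish. However, $\Theta(\Delta)$ defectives have $d\ge\log_2\frac pk$, and their odds are at least of order one.

These items are too few to give weak recovery. They do explain unusually many positive tests, so a set that includes them is more likely to be consistent, even if the rest of it is unrelated to $S$. Their net effect is to raise the number of spurious solutions from $N2^{-n}$ to about $N2^{-n+\Delta}$. Each further test halves this number, so about $\Delta$ more tests are needed.

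\section{General Test Densities and Noisy Tests}\label{sec:general}

We now allow any fixed $q\in(0,1)$ in \eqref{eq:q}. In addition, each value $\bigvee_{j\in S}X_{ij}$ is passed independently through a fixed channel $W$ with a finite output alphabet to give $Y_i$. Let $I$ be the mutual information, in nats, across $W$ when the input is $\mathrm{Bernoulli}(1-q)$. Without noise, $I=h(q)$.

\begin{theorem}\label{thm:general}
{\em (All-or-Nothing for General Densities and Noise)}
Fix $q\in(0,1)$ and $W$ with $I>0$, and let $k\to\infty$ with $k=o(p)$. Then, for every fixed $\alpha\in(0,1)$,
\begin{equation}
\Ps(n,\alpha)\to
\begin{cases}
0&\text{if }nI\le\log N-\omega(k\sqrt L),\\
1&\text{if }nI\ge\log N+\omega(k\sqrt L).
\end{cases}
\end{equation}
\end{theorem}
\begin{proof}
A fraction $x$ of the defectives carries at most a fraction $x$ of the information in a test. We use this to show that the posterior mass at overlap $xk$ is at most the exponential of a linear function of $x$, so that it concentrates at an endpoint. See Appendix \ref{app:general}.
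\end{proof}

Since $k\sqrt L=o(\log N)$, there is an all-or-nothing transition at $n\sim\log N/I$. The contribution here is the negative half, which settles the case $q>\frac12$ left open in \cite{Nil21} and the noisy case raised in \cite{Tru20}. The positive half is an information density argument in the style of \cite{Sca16,Sca17}, where it is proved to first order for symmetric noise and $\nu=\log2$.

\section{Conclusion}

We have determined the second-order term of the all-or-nothing threshold for the standard Bernoulli design at every sublinear sparsity, and extended the first-order law to general densities and noise. Three questions remain open: (i) the exact width of the window for $k>p^{0.19}$, where we only prove the upper bound $O(w)$; (ii) the second-order term in the setting of Theorem \ref{thm:general}; and (iii) the second-order term for the constant-column design, which has no unusually heavy columns.

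\appendices

\section{Preliminary Results}\label{app:prelim}

We write ``w.h.p.''\ for ``with probability $1-o(1)$'', and $O_P(b)$ for a random variable whose ratio to $b$ is bounded in probability. Inequalities are asserted for large enough $p$. The submatrix of $\bX$ with columns in $A$ is $\bX_A$. By symmetry, we may treat $S$ as fixed in moment calculations.

\subsection{The Posterior Distribution}

Let $P$ be the law of $(\bX,\bY)$, let $Q$ be the product of its two marginals, and let $\Lambda=P(\bX,\bY)/Q(\bX,\bY)$. Let $\tilde S$ be drawn from the posterior, independently of $S$ given $(\bX,\bY)$. The following standard facts hold with or without noise.

\begin{lemma}\label{lem:post}
(a) If $F=F(\bX,\bY)\ge0$ and $\bbE_Q[F]\le1$, then $P[\Lambda\le\epsilon F]\le\epsilon$ for all $\epsilon>0$.

(b) If $\calB$ is an event determined by $(\bX,\bY)$ and $\bbE[\mathbf 1_\calB|S\cap\tilde S|]=o(k)$, then for any decoder, the probability that $\calB$ occurs and the decoder succeeds in \eqref{eq:Ps} is $o(1)$.
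\end{lemma}
\begin{proof}
For (a), we have $P[\Lambda\le\epsilon F]=\bbE_Q[\Lambda\mathbf 1\{\Lambda\le\epsilon F\}]\le\epsilon$.

For (b), let $\mu_j=\bbP[j\in S\,|\,\bX,\bY]$, so that $\sum_j\mu_j^2=\bbE[|S\cap\tilde S|\,|\,\bX,\bY]$. Success requires $|\hat S|\le2k$ and $|\hat S\cap S|\ge(1-\alpha)k$. By the Markov and Cauchy--Schwarz inequalities, its conditional probability is at most $\big(2k\sum_j\mu_j^2\big)^{1/2}/((1-\alpha)k)$. Multiply by $\mathbf 1_\calB$ and apply Jensen's inequality.
\end{proof}

\subsection{Counting Sets by Overlap}

For an overlap $s\in\{0,\dots,k\}$, we always write $\ell=k-s$, $x=s/k$ and $y=\ell/k$. We will use the bounds
\begin{equation}
\binom{p-k}\ell\le N\tau^s\le e^sN^y,\qquad\qquad \binom{p-k}\ell\le\Big(\frac ey\Big)^\ell N^y\quad(\ell\ge1). \label{eq:binom}
\end{equation}
The first chain follows from $\binom{p-k}{\ell}\le\binom{p-s}{k-s}=N\prod_{i<s}\frac{k-i}{p-i}$ and $N\le(e/\tau)^k$. The last bound follows from $\binom p\ell\le(ep/\ell)^\ell$ and $N\ge\tau^{-k}$.

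\subsection{Poisson Averages}

Call a continuous function $f:(0,\infty)\to(0,\infty)$ \emph{admissible} if $f(a)=O(a)$ as $a\to0$ and $f(a)=O(\log^3a)$ as $a\to\infty$. Write $\av f=k\,\bbE[f(\tau2^\xi)]$. The function $\psi$ is admissible, and $\av\psi=\Delta\log2$.

\begin{lemma}\label{lem:avg}
Let $d_0=\log_2\frac pk$ and $K=e^{1/\log2-1}\,\tau^\gamma\sqrt{\frac{\log2}{2\pi L}}$. For admissible $f$,
\begin{equation}
\av f=(1+o(1))\,kK\sum_{t\in\mathbb Z-d_0}(\log2)^tf(2^t).
\end{equation}
In particular, \eqref{eq:size} holds and $\av f=\Theta(\Delta)$.
\end{lemma}
\begin{proof}
Write $d=d_0+t$, so that $\tau2^d=2^t$. For bounded $t$, Stirling's formula gives
\begin{align}
\log\bbP[\xi=d]&=-(L+1)+d+d\log\frac{L+1}d-\frac12\log(2\pi d)+o(1)\nonumber\\
&=\log K+t\log\log2+o(1).
\end{align}
The ratio $\bbP[\xi=d]/\bbP[\xi=d-1]=(L+1)/d$ is at most $0.7$ for $d\ge d_0$, and at least $\log2$ for $d\le d_0$. Hence $\bbP[\xi=d]f(2^t)/K$ is $O(0.7^t(1+t)^3)$ for $t\ge0$, and $O((2\log2)^t)$ for $t\le0$. Both bounds are summable, as $2\log2>1$. The terms with large $|t|$ are therefore uniformly negligible, which proves the formula. The series is a continuous, positive, periodic function of $d_0$, so it is $\Theta(1)$.
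\end{proof}

\subsection{A Negative Dependence Inequality}

\begin{lemma}\label{lem:neg}
Consider an $m'\times\ell$ matrix with independent rows, each consisting of i.i.d.\ $\mathrm{Bernoulli}(\rho)$ entries conditioned on not all being zero. Let $D_1,\dots,D_\ell$ be its column sums, and let $c=1/(1-(1-\rho)^\ell)$. For any positive non-increasing function $\varphi$,
\begin{equation}
\bbE\Big[\prod_{j=1}^\ell\varphi(D_j)\Big]\le\big(\bbE[\varphi(D)]\big)^\ell,\qquad D\sim\Bin(m',c\rho).
\end{equation}
\end{lemma}
\begin{proof}
Replace the rows one at a time by rows of i.i.d.\ $\mathrm{Bernoulli}(c\rho)$ entries. Given the other rows, the product is a positive multiple of $\prod_j(1-t_jU_j)$, where $U$ is the current row and $t_j\in[0,1]$. Before the replacement, this expression has mean
\begin{equation}
1-c\Big(1-\prod_j(1-\rho t_j)\Big)=1-\sum_jc\rho t_j\prod_{i<j}(1-\rho t_i).
\end{equation}
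After the replacement, its mean is $\prod_j(1-c\rho t_j)=1-\sum_jc\rho t_j\prod_{i<j}(1-c\rho t_i)$. This is no smaller, since $c\ge1$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:window} (Threshold and Critical Window)}\label{app:main}

\subsection{Preliminary Calculations}

Since $\Ps$ is monotone in $n$ and $L\to\infty$, it suffices to treat
\begin{equation}
|n-n^*|\le w\log L, \label{eq:standing}
\end{equation}
which we assume throughout this appendix. Let $\lambda=N2^{-n}$. From \eqref{eq:standing},
\[
n-\log_2N\ge\tfrac12\Delta-(1+\sqrt\Delta)\log L\ge-\log L-\tfrac12\log^2L.
\]
Together with \eqref{eq:size} and \eqref{eq:standing}, this gives
\begin{equation}
\lambda\le e^{o(L)},\qquad n\log2=\log N+O((1+\Delta)\log L)=(1+o(1))kL. \label{eq:n}
\end{equation}

A $k$-set is \emph{consistent} if it would produce the outcomes $\bY$. Let $Z$ be the number of consistent sets, and let $Z_s$ be the number that share exactly $s$ items with $S$. The posterior is uniform on the consistent sets. Since $\bY$ is uniform on $\{0,1\}^n$, we have
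\begin{equation}
\Lambda=Z/\lambda. \label{eq:LR}
\end{equation}
Let $m$ be the number of positive tests, and for $A\subseteq S$, let $c_A$ be the number of tests that meet $A$. If $|A|=s$ and $B$ is a fixed set of $\ell$ non-defectives, then given $\bX_S$, the set $A\cup B$ is consistent with probability
\begin{equation}
R_A=(2^{-y})^{n-m}(1-2^{-y})^{m-c_A}. \label{eq:RA}
\end{equation}

\subsection{An Overlap Gap}

Define $s_0=k\tau^{1/12}$ and $\ell_0=k\tau^{0.165}$, and let
\begin{equation}
\Zf=\sum_{s<s_0}Z_s,\qquad \Zn=\sum_{\ell<\ell_0}Z_{k-\ell}.
\end{equation}
Counting all nearby sets gives $\Zn\le(ek/\ell_0)^{\ell_0}(ep/\ell_0)^{\ell_0}$. Since $0.165-\gamma>\frac1{13}$, it follows that
\begin{equation}
\log\Zn\le2L\ell_0=o(\Delta\tau^{1/13}). \label{eq:near}
\end{equation}

\begin{lemma}\label{lem:gap}
We have $Z=\Zf+\Zn$ w.h.p.
\end{lemma}
\begin{proof}
Fix $0<s<k$. Take a union bound over $A$, and then over $B$ conditionally on $\bX_S$. Using $\min\{1,z\}\le\sqrt z$, we obtain
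\begin{equation}
\bbP[Z_s>0]\le\binom ks\binom{p-k}\ell^{1/2}\bbE\big[\sqrt{R_A}\big].
\end{equation}
Put $u=2^{-y/2}$ and $v=\sqrt{1-u^2}$, so that $0<v<u<1$. A test meets $A$ with probability $1-\frac1{2u^2}$, is negative with probability $\frac12$, and is positive without meeting $A$ with probability $\frac{v^2}{2u^2}$. These cases contribute factors $1$, $u$ and $v$ to $\sqrt{R_A}$. The tests are independent, so using $u^2+v^2=1$,
\begin{equation}
\bbE\big[\sqrt{R_A}\big]=\Big(1-\frac1{2u^2}+\frac u2+\frac{v^3}{2u^2}\Big)^n=u^n(1-g(x))^n,
\qquad g(x)=\frac{(u-v)(1-u)(1-v)}{2u^3}.
\end{equation}
Since $u^n=(\lambda/N)^{y/2}$, \eqref{eq:n} yields
\begin{equation}
\bbP[Z_s>0]\le e^{o(L)}\binom ks\bigg[\binom{p-k}\ell N^{-y}\bigg]^{1/2}e^{-ng(x)}. \label{eq:gal}
\end{equation}
The function $g$ is continuous and positive on $(0,1)$. Moreover, $g(x)\sim(\frac32-\sqrt2)x\log2$ as $x\to0$, and $g(x)\sim\frac14y\log2$ as $y\to0$. As $\frac32-\sqrt2>0.085$, we can fix $\delta>0$ such that $g(x)\ge0.085\,x\log2$ for $x\le\delta$, and $g(x)\ge0.249\,y\log2$ for $y\le\delta$. We now bound \eqref{eq:gal} in three ranges, using \eqref{eq:binom} and \eqref{eq:n}:
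\begin{itemize}
\item If $\tau^{1/12}\le x\le\delta$, the bound is at most $(e^{3/2}/x)^se^{-(0.085-o(1))sL}\le e^{-sL/1000}$.
\item If $\tau^{0.165}\le y\le\delta$, it is at most $(e/y)^{3\ell/2}e^{-(0.249-o(1))\ell L}\le e^{-\ell L/1000}$.
\item If $\delta\le x\le1-\delta$, it is at most $e^{O(k)-\Omega(kL)}$.
\end{itemize}
The sum of these bounds over $s$ tends to zero.
\end{proof}

\subsection{A Statistic Based on Column Weights}

In this subsection and the next two, we assume that $k\ge\tau^{-1/12}$, i.e., $s_0\ge1$. Set
\begin{equation}
\eta=L\big(k^{-1/2}+\tau^{1/12}\big).
\end{equation}
Then \eqref{eq:size} gives
\begin{equation}
\eta\to0,\qquad k\tau=O(\eta\Delta),\qquad \eta\Delta=o(w), \label{eq:eta}
\end{equation}
where the last claim uses $L\Delta/\sqrt k=\sqrt\Delta\cdot L\sqrt{\Delta/k}=o(\sqrt\Delta)$. We also have $\rho=\frac{\log2}k(1+O(\frac1k))$ and $\log N=k(L+1)+O(\log k+k\tau)$. Since $\gamma>\frac1{12}$, \eqref{eq:n} gives $n\rho=L+1+O(\eta)$.

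Let $\calT$ be the event, determined by $\bX_S$, that $|2m-n|\le L\sqrt k$ and that $c_A\le2s_0L$ for all $A\subseteq S$ with $|A|\le s_0$. The first condition holds w.h.p.\ by Chebyshev's inequality. For the second, it suffices to consider sets of size $s=\lfloor s_0\rfloor\ge s_0/2$. The Chernoff bound shows that it fails with probability at most
\[
\binom ks\bbP[\Bin(sn,\rho)\ge2sL]\le\big(2e^{1+L/12}\big)^se^{-2sL+(e-1)sn\rho}\le e^{-sL/6}.
\]
Thus $\calT$ holds w.h.p. On $\calT$, each of the laws
\begin{equation}
\Bin(n,\rho),\qquad\Bin\Big(m,\frac{2\rho}{1+\rho}\Big),\qquad\Bin(m-c_A,2\rho)\quad(|A|\le s_0) \label{eq:laws}
\end{equation}
has mean $L+1+O(\eta)$. All estimates made on $\calT$ are uniform in $\bX_S$ and $A$.

\begin{lemma}\label{lem:bin}
On $\calT$, if $d$ has one of the laws \eqref{eq:laws} and $f$ is admissible, then $k\,\bbE[f(\tau2^d)]=\av f+O(\eta\Delta)$.
\end{lemma}
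\begin{proof}
Write the law as $\Bin(m',\rho')$, where $\rho'=O(1/k)$ and $m'=\Theta(kL)$. For $i\le5L$,
\[
\bbP[d=i]=\frac{(m'\rho')^ie^{-m'\rho'}}{i!}\,e^{O(L/k)}=\bbP[\xi=i]\,e^{O(\eta)}.
\]
For the tail, we have $\bbE[2^d\mathbf 1\{d>5L\}]\le2^{-5L}\bbE[4^d]\le2^{-5L}e^{3(L+2)}=O(1)$, and likewise for $\xi$. Since $f(a)=O(a)$ on $(0,\infty)$, values above $5L$ contribute $O(k\tau)$ to both sides. The claim now follows from Lemma \ref{lem:avg} and \eqref{eq:eta}.
\end{proof}

Let $d_j$ be the weight of column $j$. Set $a_j=\tau2^{d_j}$ if item $j$ is in no negative test, and $a_j=0$ otherwise. Our statistic is
\begin{equation}
T=\sum_{j=1}^p\log(1+a_j)-k\chi,\qquad\chi=(1-\rho)^{n-m}(1+\rho)^m.
\end{equation}
It is a function of $(\bX,\bY)$ alone. On $\calT$, we have $\chi=\exp(\rho(2m-n)+O(n\rho^2))=1+O(\eta)$.

Suppose that column $j$ is independent of $\bY$, as holds for all $j$ under $Q$, and for $j\notin S$ under $P$. Given $\bY$, it avoids the negative tests and has weight $d$ with probability $\binom md\rho^d(1-\rho)^{n-d}$. Multiplied by $2^d$, this equals $\chi\,\bbP[d'=d]$, where $d'\sim\Bin(m,\frac{2\rho}{1+\rho})$. Hence, for any $f$ with $f(0)=0$,
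\begin{equation}
\bbE[f(a_j)\,|\,\bY]=\tau\chi\,\bbE\Big[\frac{f(a')}{a'}\Big],\qquad a'=\tau2^{d'}. \label{eq:tilt}
\end{equation}
Taking $f(a)=a$ gives
\begin{equation}
\bbE_Q[e^T\,|\,\bY]=(1+\tau\chi)^pe^{-k\chi}\le1. \label{eq:mgf}
\end{equation}
We split $T=T_1+T_2$, where $T_1=\sum_{j\in S}\log(1+a_j)$.

\begin{lemma}\label{lem:T}
Under $P$, we have $\bbE[T_1]=O(\Delta)$ and $T=\Delta\log2+O_P(\sqrt\Delta+\eta\Delta)$. If $\Delta\to\infty$ and $\eta\Delta=o(\sqrt\Delta)$, then $(T/\log2-\Delta)/\sqrt V$ converges in distribution to a standard Gaussian.
\end{lemma}
\begin{proof}
Let $\phi(a)=\log(1+a)$. The functions $\phi$, $\phi^2$, $\phi^3$, $1-\phi/a$, $\phi^2/a$ and $\phi^3/a$ are all admissible.

Defective items are never in negative tests, so $T_1$ is a sum of $k$ i.i.d.\ terms $\phi(\tau2^{d_j})$ with $d_j\sim\Bin(n,\rho)$. By Lemma \ref{lem:bin} and $\Delta=o(k)$, it has mean $\av\phi+O(\eta\Delta)$ and variance $(1+o(1))\av{\phi^2}$. The third absolute central moments of its terms sum to $O(\Delta)$.

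Now condition on any $\bX_S$ for which $\calT$ holds. Then $T_2+k\chi$ is a sum of $p-k$ i.i.d.\ terms, each with mean $O(\tau)$. By \eqref{eq:tilt} and Lemma \ref{lem:bin}, the conditional mean of $T_2$ is
\[
-k\chi\,\bbE\big[1-\phi(a')/a'\big]+O(k\tau)=-\av{1-\phi/a}+O(\eta\Delta).
\]
In the same way, its conditional variance is $(1+o(1))\av{\phi^2/a}$, and the third absolute central moments sum to $O(\Delta)$.

The leading terms of the two means add to $\av\psi=\Delta\log2$, and those of the two variances add to $V(\log2)^2$. The estimate for $T$ follows from Chebyshev's inequality. If $\Delta\to\infty$ and $\eta\Delta=o(\sqrt\Delta)$, the Berry--Esseen theorem applies to $T_1$, and conditionally to $T_2$, with error $O(\Delta^{-1/2})$. The conditional Gaussian approximation of $T_2$ does not depend on $\bX_S$. The two parts are therefore asymptotically independent, and the last claim follows.
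\end{proof}

\subsection{Counting the Far Sets}

Lemma \ref{lem:post}(a), \eqref{eq:LR} and \eqref{eq:mgf} show that $Z$ is rarely much smaller than $\lambda e^T$. We now prove a matching upper bound on $\Zf$. The first moment \eqref{eq:far1} alone would give the wrong constant in front of $\Delta$, so we also compute a first moment weighted by $e^{-T_2}$.

\begin{lemma}\label{lem:far}
On $\calT$, we have
\begin{equation}
\bbE[\Zf-Z_0\,|\,\bX_S]\le\lambda\big(e^{(1+7\eta)T_1}-1\big),\qquad\bbE[Z_0\,|\,\bX_S]\le\lambda. \label{eq:far1}
\end{equation}
Moreover,
\begin{equation}
\Zf\le\lambda\exp\big(T+O_P(1+\eta\Delta)\big). \label{eq:far2}
\end{equation}
\end{lemma}
\begin{proof}
Condition on any $\bX_S$ for which $\calT$ holds, and let $A\subseteq S$ have size $s<s_0$.

\emph{Step 1 (First moment).} By \eqref{eq:binom} and \eqref{eq:RA},
\begin{equation}
\binom{p-k}\ell R_A\le\lambda\tau^s\,2^{x(n-m)}(2-2^x)^m\Big(\frac2{2-2^x}\Big)^{c_A}\le\lambda\tau^s\,2^{x(n-2m)}(2e^x)^{c_A},
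\end{equation}
where we used $e^{-x}\le2-2^x\le2^{-x}$ for small $x\ge0$. We have $c_A\le\sum_{j\in A}d_j$, $x\le\eta/L$, and $2^{(n-2m)/k}\le e^\eta$. Therefore
\begin{equation}
\binom{p-k}\ell R_A\le\lambda\prod_{j\in A}\tilde a_j,\qquad\tilde a_j=a_je^{\eta(1+d_j/L)}. \label{eq:prod}
\end{equation}
We claim that $\log(1+\tilde a_j)\le(1+7\eta)\log(1+a_j)$ for each $j\in S$. If $d_j\le5L$, then $\tilde a_j\le(1+7\eta)a_j$, and the claim follows by concavity. If $d_j>5L$, then $\log a_j\ge0.49\,d_j\ge1+d_j/L$, so the two logarithms differ by at most $\eta(1+d_j/L)\le\eta\log(1+a_j)$.

Summing \eqref{eq:prod} over non-empty $A$ gives at most $\lambda\big(\prod_{j\in S}(1+\tilde a_j)-1\big)$, which proves the first part of \eqref{eq:far1}. The case $A=\emptyset$ gives the second part.

\emph{Step 2 (Weighted first moment).} Fix a set $B$ of $\ell$ non-defectives. We show that
\begin{equation}
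\bbE\big[e^{-T_2}\,\big|\,\bX_S,\ A\cup B\text{ consistent}\big]\le e^{O(\eta\Delta)}. \label{eq:weight}
\end{equation}
Let $f(a)=\frac a{1+a}$, which is admissible. Then $e^{-T_2}=e^{k\chi}\prod_{j\notin S}(1-f(a_j))$.

The columns outside $S\cup B$ are unaffected by the conditioning and are independent of $\bX_B$. There are at least $p-2k$ of them. By \eqref{eq:tilt}, the identity $f(a)/a=1-f(a)$, and Lemma \ref{lem:bin}, their contribution is at most
\begin{equation}
\Big(1-\tau\chi\big(1-\bbE[f(a')]\big)\Big)^{p-2k}\le\exp\big(-k\chi+\av f+O(\eta\Delta)\big). \label{eq:outside}
\end{equation}

Under the conditioning, the rows of $\bX_B$ remain independent. They are zero on the negative tests, so $a_j=\tau2^{d_j}$ for $j\in B$. On the $m-c_A$ positive tests that miss $A$, they are conditioned to be non-zero. Discarding all other rows can only increase $\prod_{j\in B}(1-f(a_j))$. We apply Lemma \ref{lem:neg} with $\varphi(d)=1-f(\tau2^d)$ and $c=1/(1-2^{-y})\ge2$. As $\varphi$ is decreasing, we may replace $c$ by $2$ in the resulting bound. With $d\sim\Bin(m-c_A,2\rho)$, the contribution of $B$ is thus at most
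\begin{equation}
\big(1-\bbE[f(\tau2^d)]\big)^\ell\le\exp\big(-\av f+O(\eta\Delta)\big), \label{eq:inside}
\end{equation}
by Lemma \ref{lem:bin} and $\ell=k(1-O(\eta))$. Multiplying \eqref{eq:outside}, \eqref{eq:inside} and $e^{k\chi}$ proves \eqref{eq:weight}.

\emph{Step 3 (Conclusion).} Multiply \eqref{eq:weight} by $R_A$, sum over $A$ and $B$, and apply \eqref{eq:far1}. This gives
\[
\bbE[\Zf e^{-T_2}\,|\,\bX_S]\le\lambda\exp\big((1+7\eta)T_1+O(\eta\Delta)\big)\quad\text{on }\calT.
\]
Since $\calT$ holds w.h.p.\ and $T_1=O_P(\Delta)$, Markov's inequality yields \eqref{eq:far2}.
\end{proof}

\subsection{From the Statistic to the Success Probability}

Define $\Gamma=\log\lambda+T$ and $\kappa=1+\eta\Delta+L\ell_0$. By \eqref{eq:near} and \eqref{eq:eta}, we have $\kappa=1+o(w)$. By the definition of $n^*$,
\begin{equation}
\frac\Gamma{\log2}=(n^*-n)+\Big(\frac T{\log2}-\Delta\Big). \label{eq:Gamma}
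\end{equation}

\begin{lemma}\label{lem:decide}
For any deterministic sequence $\zeta$ with $\zeta/\kappa\to\infty$,
\begin{equation}
\bbP[\Gamma\le-\zeta]-o(1)\le\Ps(n,\alpha)\le\bbP[\Gamma<\zeta]+o(1).
\end{equation}
\end{lemma}
\begin{proof}
The following three statements hold w.h.p.:
\[
Z=\Zf+\Zn,\qquad\Zf\le e^{\Gamma+\zeta/2},\qquad Z\ge e^{\Gamma-\zeta/2}.
\]
The first is Lemma \ref{lem:gap}, and the second follows from \eqref{eq:far2}. The third is Lemma \ref{lem:post}(a) with $F=e^T$ and $\epsilon=e^{-\zeta/2}$. Suppose that all three hold.

If $\Gamma\le-\zeta$, then $\Zf<1$, so $\Zf=0$. Every consistent set then misses fewer than $\ell_0=o(k)$ defectives, and a decoder that outputs any one of them succeeds. This proves the lower bound.

If $\Gamma\ge\zeta$, then \eqref{eq:near} gives $\Zn/Z\le e^{2L\ell_0-\zeta/2}=o(1)$. The mean of $|S\cap\tilde S|$ given $(S,\bX,\bY)$ is then at most $s_0+k\Zn/Z=o(k)$. The upper bound follows from Lemma \ref{lem:post}(b) with $\calB=\{\Gamma\ge\zeta\}$.
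\end{proof}

\subsection{Proof of Theorem \ref{thm:window}(a) (Poisson Window)}

We have $1\le r\le\frac1{1-\alpha}$, so the expectation in \eqref{eq:poisson} tends to one as $\lambda\to0$ and to zero as $\lambda\to\infty$. By monotonicity in $n$ and passing to subsequences, we may therefore assume that $\lambda\to\lambda_0\in(0,\infty)$. Then \eqref{eq:standing} holds.

We first show that
\begin{equation}
Z=1+Z_0\quad\text{w.h.p.} \label{eq:disjoint}
\end{equation}
Since $\ell_0=o(\Delta)\to0$, we have $\Zn=1$. If $s_0<1$, then $\Zf=Z_0$ by definition. If $s_0\ge1$, then Lemma \ref{lem:T} gives $\bbE[T_1]\to0$, and \eqref{eq:far1} shows that $\Zf=Z_0$ w.h.p. In both cases, \eqref{eq:disjoint} follows from Lemma \ref{lem:gap}.

Fix $S$. The pair $(\bX_{S^c},\bY)$, and hence $Z_0$, has the same law under the group testing model as under $Q$. Under $Q$, each $k$-set is consistent with probability $2^{-n}$, and at most $k\tau N$ of these sets meet $S$. Thus $Q[Z\ne Z_0]\le\lambda k\tau\to0$, as $k\tau=o(\Delta)$. Combining this with \eqref{eq:LR} and \eqref{eq:disjoint}, we find for each fixed $j\ge1$ that
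\begin{equation}
\frac j\lambda\,Q[Z=j]=P[Z=j]=Q[Z=j-1]+o(1).
\end{equation}
The laws of $Z$ under $Q$ are tight, since $\bbE_Q[Z]=\lambda$. The recursion forces every limit point to be $\mathrm{Poisson}(\lambda_0)$. It follows that $Z-1$ converges to this law under $P$.

Next, the consistent sets are pairwise disjoint w.h.p. Indeed, $S$ is uniform among them given $(\bX,\bY)$, so for each fixed $J$,
\[
\bbP[\text{two consistent sets intersect, and }Z\le J]\le J\,\bbP[Z\ne1+Z_0]\to0,
\]
and $Z$ is tight.

Finally, let $b=\lceil(1-\alpha)k\rceil$. An estimate $\hat S$ is successful for a candidate $S'$ if and only if $|\hat S\cap S'|\ge b$ and $|\hat S\setminus S'|\le k-b$. If it is successful for $i$ disjoint candidates, then $(i-1)b\le k-b$, so $i\le r$. Conversely, taking $b$ items from each of $i\le r$ disjoint candidates is successful for all of them. The optimal conditional success probability is therefore $\min\{1,r/Z\}$ w.h.p., and \eqref{eq:poisson} follows. The argument applies equally to $\alpha=0$.

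\subsection{Proof of Theorem \ref{thm:main} (Second-Order Threshold)}

By passing to subsequences, we may assume that either $\Delta\to0$ or $\Delta=\Omega(1)$. In the first case, the result follows from Theorem \ref{thm:window}(a).

In the second case, \eqref{eq:size} and $\gamma>\frac1{12}$ imply $k\ge\tau^{-1/12}$, so Lemmas \ref{lem:T} and \ref{lem:decide} apply. By \eqref{eq:Gamma} and Lemma \ref{lem:T}, we have $\Gamma=(n^*-n)\log2+O_P(w)$. Take $\zeta=|n-n^*|/2$. Then $\zeta/w\to\infty$, and hence $\zeta/\kappa\to\infty$. Since $\log2>\frac12$, we have $\Gamma\ge\zeta$ w.h.p.\ if $(n-n^*)/w\to-\infty$, and $\Gamma\le-\zeta$ w.h.p.\ if $(n-n^*)/w\to+\infty$. Lemma \ref{lem:decide} completes the proof.

\subsection{Proof of Theorem \ref{thm:window}(b) (Gaussian Window)}

As above, $\Delta\to\infty$ implies $k\ge\tau^{-1/12}$. The condition $k\le p^{0.19}$ is equivalent to $k\le\tau^{-19/81}$. Since $\frac{19}{81}-\gamma<\frac2{13}$, \eqref{eq:size} gives $\Delta\tau^{1/13}=o(\sqrt\Delta)$. Hence $w=\Theta(\sqrt V)$, and both $\kappa$ and $\eta\Delta$ are $o(\sqrt V)$.

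Take $\zeta=\sqrt{\kappa w}$, so that $\zeta/\kappa\to\infty$ and $\zeta=o(\sqrt V)$. By \eqref{eq:Gamma} and the central limit theorem in Lemma \ref{lem:T}, both bounds in Lemma \ref{lem:decide} equal $\Phi\big((n-n^*)/\sqrt V\big)+o(1)$.

\section{Proof of Theorem \ref{thm:general} (General Densities and Noise)}\label{app:general}

Let $\sigma=nI-\log N$. By monotonicity, we may assume that $|\sigma|\le\frac12\log N$, so that $n=\Theta(kL)$. The law $P(Y)$ of a single outcome does not depend on $p$ or $S$, and we discard any output symbols of probability zero.

\emph{Step 1 (Information carried by a subset).} For a single test $(X,Y)$ and a set $A\subseteq S$ of size $s$, let $\imath_A=\log\frac{P(Y|X_A)}{P(Y)}$ and $I_s=\bbE[\imath_A]$. Then $I_0=0$ and $I_k=I$. Label the defectives $1,\dots,k$. By independence and symmetry,
\[
I_s-I_{s-1}=I(X_s;Y\,|\,X_1,\dots,X_{s-1})=I(X_k;Y,X_1,\dots,X_{s-1}),
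\]
which is non-decreasing in $s$. This gives the standard inequality $I_s\le xI$.

\emph{Step 2 (Uniform concentration).} The variable $\imath_A$ is bounded above by a constant. Its second moment is also bounded by a constant, since $z\log^2z$ is bounded on $(0,1]$. By Taylor's theorem, there is a constant $c=c(q,W)$ such that $\bbE[e^{t\imath_A}]\le e^{tI_s+ct^2}$ for all $t\in(0,1]$.

Let $G_A=P(\bY|\bX_A)/P(\bY)$. The Chernoff bound with $t=\sqrt{k/n}$ gives
\[
\bbP\big[\log G_A\ge nI_s+(c+1)\sqrt{nk}\big]\le e^{-k}.
\]
By a union bound over the $2^k$ subsets of $S$, we have w.h.p.\ that
\begin{equation}
\log G_A\le xnI+O(k\sqrt L)\quad\text{for all }A\subseteq S. \label{eq:GA}
\end{equation}

\emph{Step 3 (Posterior mass at each overlap).} The posterior probability of a $k$-set $S'$ is proportional to the weight
\[
G(S')=\prod_{i=1}^n\frac{W\big(Y_i\,\big|\,\bigvee_{j\in S'}X_{ij}\big)}{P(Y_i)}.
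\]
Let $M_s$ be the total weight of the sets with $|S'\cap S|=s$, and let $M=\sum_sM_s=N\Lambda$. Averaging over the non-defective columns gives
\[
\bbE[M_s\,|\,\bX_S,\bY]=\binom{p-k}\ell\sum_{A\subseteq S:\,|A|=s}G_A.
\]
Apply \eqref{eq:binom}, \eqref{eq:GA}, and Markov's inequality with a factor $e^k$. We obtain that w.h.p., $M_s\le N\exp(x\sigma+O(k\sqrt L))$ for all $s$.

For the total weight, Lemma \ref{lem:post}(a) with $F=1$ gives $M\ge Ne^{-k}$ w.h.p. Chebyshev's inequality also gives $M\ge G_S\ge e^{nI-k\sqrt L}$ w.h.p. Consequently, w.h.p.,
\begin{equation}
\frac{M_s}M\le\exp\big(x\sigma-\max\{0,\sigma\}+O(k\sqrt L)\big)\quad\text{for all }s.
\end{equation}

If $\sigma/(k\sqrt L)\to-\infty$, then for each fixed $\delta>0$, the posterior mass on overlaps $x\ge\delta$ tends to zero in probability. Hence $\bbE[|S\cap\tilde S|]=o(k)$, and Lemma \ref{lem:post}(b) gives $\Ps\to0$. If $\sigma/(k\sqrt L)\to+\infty$, then the posterior mass on overlaps $x\le1-\alpha$ tends to zero in probability. The decoder $\hat S=\tilde S$ then succeeds w.h.p., so $\Ps\to1$.

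\begin{thebibliography}{99}
\bibitem{Ald19} M. Aldridge, O. Johnson, and J. Scarlett, ``Group testing: An information theory perspective,'' \emph{Found. Trends Commun. Inf. Theory}, vol. 15, no. 3--4, pp. 196--392, 2019.
\bibitem{Tru20} L. V. Truong, M. Aldridge, and J. Scarlett, ``On the all-or-nothing behavior of Bernoulli group testing,'' \emph{IEEE J. Sel. Areas Inf. Theory}, vol. 1, no. 3, pp. 669--680, 2020.
\bibitem{Nil21} J. Niles-Weed and I. Zadik, ``It was `all' for `nothing': Sharp phase transitions for noiseless discrete channels,'' in \emph{Conf. Learning Theory}, 2021. Full version: arXiv:2102.12422.
\bibitem{Sca16} J. Scarlett and V. Cevher, ``Phase transitions in group testing,'' in \emph{ACM-SIAM Symp. Discrete Algorithms}, 2016, pp. 40--53.
\bibitem{Sca17} J. Scarlett and V. Cevher, ``Limits on support recovery with probabilistic models: An information-theoretic framework,'' \emph{IEEE Trans. Inf. Theory}, vol. 63, no. 1, pp. 593--620, 2017.
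\bibitem{Ree19} G. Reeves, J. Xu, and I. Zadik, ``The all-or-nothing phenomenon in sparse linear regression,'' in \emph{Conf. Learning Theory}, 2019.
\bibitem{Coj22} A. Coja-Oghlan, O. Gebhard, M. Hahn-Klimroth, A. S. Wein, and I. Zadik, ``Statistical and computational phase transitions in group testing,'' in \emph{Conf. Learning Theory}, 2022. Full version: arXiv:2206.07640.
\bibitem{Noo21} J. Noonan and A. Zhigljavsky, ``Random and quasi-random designs in group testing,'' arXiv:2101.06130, 2021.
\bibitem{Che24} J. Chen and J. Scarlett, ``Exact thresholds for noisy non-adaptive group testing,'' arXiv:2401.04884, 2024.
\bibitem{Coj24} A. Coja-Oghlan, M. Hahn-Klimroth, L. Hintze, D. Kaaser, L. Krieg, M. Rolvien, and O. Scheftelowitsch, ``Noisy group testing via spatial coupling,'' arXiv:2402.02895, 2024.
\bibitem{Ati12} G. K. Atia and V. Saligrama, ``Boolean compressed sensing and noisy group testing,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, no. 3, pp. 1880--1901, 2012.
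\bibitem{Ach08} D. Achlioptas and A. Coja-Oghlan, ``Algorithmic barriers from phase transitions,'' in \emph{IEEE Symp. Found. Comput. Sci.}, 2008.
\bibitem{Mos23} E. Mossel, J. Niles-Weed, Y. Sohn, N. Sun, and I. Zadik, ``Sharp thresholds in inference of planted subgraphs,'' arXiv:2302.14830, 2023.
\bibitem{Don04} D. Donoho and J. Jin, ``Higher criticism for detecting sparse heterogeneous mixtures,'' \emph{Ann. Statist.}, vol. 32, no. 3, pp. 962--994, 2004.
\bibitem{Che75} L. H. Y. Chen, ``Poisson approximation for dependent trials,'' \emph{Ann. Probab.}, vol. 3, no. 3, pp. 534--545, 1975.
\bibitem{For08} K. Ford, ``The distribution of integers with a divisor in a given interval,'' \emph{Ann. of Math.}, vol. 168, no. 2, pp. 367--433, 2008.
\end{thebibliography}
\end{document}
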